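\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wr}{W_{\mathrm{rad}}}
\newcommand{\tWr}{\tilde W_{\mathrm{rad}}}
\newcommand{\M}{\mathcal{M}_R}
\newcommand{\oP}{\overline{\Psi}_R}
\newcommand{\uP}{\underline{\Psi}_R}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of a comparison principle]{A short proof of the comparison principle for vector valued minimizers, with application to dead cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smyrnelis proved that the modulus of a vector valued minimizer of a semilinear elliptic energy is bounded, in every ball, by the greatest minimizer of an associated scalar problem. The potential is only required to be bounded, lower semicontinuous, and monotone along rays in a suitable sense. We give a short, self-contained proof under the same hypotheses. Exchanging the modulus and the scalar minimizer wherever they are in the wrong order is a $1$-Lipschitz operation. It produces another scalar minimizer, which cannot exceed the greatest one. We also recover the boundary version of the principle, and the dead core theorem with a smaller constant.

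\medskip
\noindent\textbf{MSC2020}: Primary 35B51; 35J50; Secondary 35B50.

\noindent\textbf{Keywords}: comparison principle, vector valued minimizer, greatest minimizer, dead core.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the comparison principle of Smyrnelis \cite[Theorem 2.2]{smy} for \emph{vector valued minimizers} of
\begin{equation}\label{ene}
E_\omega(v):=\int_{\omega} \Big[\frac{1}{2}|\nabla v|^2+W(v)\Big]\dd x, \quad v\in W^{1,2}(\omega;\R^m), \ \omega \subset \R^n,
\end{equation}
where $n,m\geq1$. The potential $W$, which may be discontinuous and nonconvex, is the sum of a radial part $\Wr(|\cdot|)$ and a remainder, both nondecreasing along the rays issued from the origin. The principle says that a minimizer $u$ with $|u|\leq q$ satisfies $|u|\leq\oP$ in any ball $B_R$ compactly contained in its domain. Here $\oP$ is the greatest minimizer of the scalar energy $J_{B_R}$ with potential $\Wr$ and boundary value $q$.

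When $W$ is smooth and has a nondegenerate minimum, bounds of this kind follow from a differential inequality for $|u|^2$ (cf. \cite[Lemma 4.4]{book}); the same approach gives dead cores for subquadratic potentials in \cite{agz}. For scalar equations, comparison principles and dead cores are treated in \cite{pucci}. In the present setting, however, there may be no Euler--Lagrange equation, and the scalar problem may have several minimizers.

The only earlier proof known to us is that of \cite{smy}. It first constructs radial scalar minimizers by iterated reflections and $n-1$ passages to the limit. Then it compares $|u|$ with a radial minimizer $\psi^\lambda$ for the perturbed potential $\lambda\Wr$, $\lambda<1$. This requires an analysis of the case of equality: on each component of $\{|u|>\psi^\lambda\}$, one shows that $u/|u|$ is constant, that $\Wr(|u|)$ and $\Wr(\psi^\lambda)$ equal the same constant, and that $|u|-\psi^\lambda$ is subharmonic. Finally, $\oP$ is obtained as $\lambda\to1$. The continuity of minimizers, quoted from \cite{agz}, is needed throughout.

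We dispense with the reflections, the perturbation and the case of equality. The argument rests on the inequality
\begin{equation}\label{idea}
E_{B_R}\Big(\min(|u|,\psi)\frac{u}{|u|}\Big)+J_{B_R}\big(\max(|u|,\psi)\big)\leq E_{B_R}(u)+J_{B_R}(\psi).
\end{equation}
If $u$ and $\psi$ are minimizers, \eqref{idea} shows that $\max(|u|,\psi)$ \emph{is again a scalar minimizer}. Hence $|u|\leq\psi$, as soon as $\psi$ is chosen to be a scalar minimizer with the largest integral. This $\psi$ is the greatest minimizer, and it is radial because it is unique. We prove \eqref{idea} by composing the pair $(u,\psi)$ with a $1$-Lipschitz map, so that $u/|u|$ is never differentiated and the zeros of $u$ need no separate treatment. Continuity only serves to pass from ``almost everywhere'' to ``everywhere'', and we include its proof.

Several ingredients are borrowed. Both competitors in \eqref{idea} appear in \cite[Lemma 3.2]{smy}, where their energies are compared in polar form; competitors that change only the modulus were used earlier by Alikakos and Fusco \cite{af}. An inequality of the form \eqref{idea} is the criterion for domination of the semigroups generated by convex functionals of real valued functions (cf. Barth\'elemy \cite{bar} and \cite[Theorem 2.2]{cc}). The stability of scalar minimizers under $\min$ and $\max$, and the resulting existence of extremal minimizers, are classical; see \cite[Section 2]{djs} and \cite{fy} for uses of this stability in free boundary problems. Our contribution is to observe that this lattice argument also settles the vector valued problem, and to derive \eqref{idea} from a pointwise contraction.

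\section{Main results}

We keep the hypotheses of \cite{smy}. Let $q>0$ and $K:=\{z\in\R^m:|z|\leq q\}$. The potential $W:K\to[0,\infty)$ is subject to the following conditions:
\begin{itemize}
\item[$\mathbf{H_1}$] $W(0)=0$.
\item[$\mathbf{H_2}$] $W$ is bounded and lower semicontinuous.
\item[$\mathbf{H_3}$] $W(z)=\Wr(|z|)+W_0(z)$, where $\Wr:[0,q]\to[0,\infty)$ is nondecreasing and lower semicontinuous, $W_0\geq0$, and $r\mapsto W_0(r\xi)$ is nondecreasing on $[0,q]$ for each unit vector $\xi\in\R^m$.
\end{itemize}
Let $\Omega\subset\R^n$ be open. We call $u\in W^{1,2}_{\mathrm{loc}}(\Omega;\R^m)$ a \emph{local minimizer} if $|u|\leq q$ a.e., and if
\begin{equation}\label{enemin}
E_\omega(u)\leq E_\omega(v)\quad\text{for all } v\in u+W^{1,2}_0(\omega;\R^m)\text{ with } |v|\leq q \text{ a.e.,}
\end{equation}
whenever $\omega$ is a bounded Lipschitz open set with $\overline\omega\subset\Omega$. A local minimizer has a continuous representative (cf. Lemma \ref{cont}), to which all pointwise statements refer.

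The scalar problem is posed in the ball $B_R:=\{x\in\R^n:|x|<R\}$. Setting $\tWr(r):=\Wr(\min(|r|,q))$ for $r\in\R$, we define
\begin{equation*}
J_{B_R}(h):=\int_{B_R} \Big[\frac{1}{2}|\nabla h|^2+\tWr(h)\Big]\dd x,\qquad A_R:=q+W^{1,2}_0(B_R),
\end{equation*}
and we denote by $\M$ the set of minimizers of $J_{B_R}$ in $A_R$. The comparison function is provided by the following statement (cf. \cite[Proposition 2.1]{smy}), which we also prove.

\begin{proposition}\label{prop1}
Let $\Wr:[0,q]\to[0,\infty)$ be nondecreasing and lower semicontinuous. There are unique $\uP,\oP\in\M$ such that
\begin{equation}\label{extr}
0\leq\uP\leq\psi\leq\oP\leq q\quad\text{for every }\psi\in\M.
\end{equation}
Both are continuous on $\overline{B_R}$, radial, and nondecreasing in $|x|$.
\end{proposition}

The main result is the comparison principle itself.

\begin{theorem}[{\cite[Theorem 2.2]{smy}}]\label{th1}
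Assume $\mathbf{H_1}$--$\mathbf{H_3}$, and let $u$ be a local minimizer in $\Omega$. If $\overline{B_R(x_0)}\subset\Omega$, then
\begin{equation*}
|u(x)|\leq \oP(x-x_0)\quad\text{for every } x\in\overline{B_R(x_0)}.
\end{equation*}
\end{theorem}

\begin{remark}
The functions $\uP$ and $\oP$ can differ (cf. \cite[Remark 1]{smy}), so the choice of the scalar minimizer matters. In our proof, this choice takes the place of a strict energy inequality.
\end{remark}

The same argument works in balls that meet the boundary. Values on $\partial\Omega$ are understood as traces.

\begin{theorem}[{\cite[Theorem 2.3]{smy}}]\label{th1bis}
Assume $\mathbf{H_1}$--$\mathbf{H_3}$. Let $\Omega$ be a bounded Lipschitz open set, and let $u\in W^{1,2}(\Omega;\R^m)$ satisfy $|u|\leq q$ and \eqref{enemin} with $\omega=\Omega$. If $u=0$ on $B_R(x_0)\cap\partial\Omega$, then $|u(x)|\leq\oP(x-x_0)$ on $\overline{B_R(x_0)\cap\Omega}$.
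\end{theorem}

As an application, we obtain dead cores.

\begin{theorem}\label{th2}
Assume $\mathbf{H_1}$--$\mathbf{H_3}$, together with
\begin{itemize}
\item[$\mathbf{H_4}$] $\Wr>0$ on $(0,q]$, and $I_q:=\int_0^q\frac{\dd s}{\sqrt{\Wr(s)}}<\infty$.
\end{itemize}
Then every local minimizer in $\Omega$ vanishes at the points $x\in\Omega$ such that $d(x,\partial\Omega)>\big(\frac{3}{\sqrt2}\,n+\sqrt2\big)I_q$.
\end{theorem}

This contains \cite[Theorem 2.4]{smy}, where the distance $(4n+\sqrt2)I_q$ is obtained through a Pohozaev identity. We use one explicit competitor instead.

The rest of the note is organized as follows. Section \ref{sec3} begins with the proofs of Proposition \ref{prop1} and Theorem \ref{th1}, and then treats Theorems \ref{th1bis} and \ref{th2}. Section \ref{sec4}, which is independent of Section \ref{sec3}, proves the continuity of local minimizers. Only textbook facts about Sobolev spaces and harmonic functions are used without proof.

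\section{Proofs of Proposition \ref{prop1}, and Theorems \ref{th1}, \ref{th1bis} and \ref{th2}}\label{sec3}

We write $a\wedge b:=\min(a,b)$, $a\vee b:=\max(a,b)$, $E:=E_{B_R}$ and $J:=J_{B_R}$. We start with inequality \eqref{idea}.

\begin{lemma}\label{exch}
Assume $\mathbf{H_2}$ and $\mathbf{H_3}$. Let $u\in W^{1,2}(B_R;\R^m)$ and $\psi\in A_R$ satisfy $|u|\leq q$ and $0\leq\psi\leq q$. Set
\begin{equation*}
v:=(|u|\wedge\psi)\frac{u}{|u|}\quad(v:=0\text{ where }u=0),\qquad h:=|u|\vee\psi.
\end{equation*}
Then $v\in u+W^{1,2}_0(B_R;\R^m)$, $h\in A_R$, and
\begin{equation}\label{key}
E(v)+J(h)\leq E(u)+J(\psi).
\end{equation}
\end{lemma}

\begin{proof}
We have $(v,h)=S(u,\psi)$, where $S$ is defined on $\R^m\times[0,\infty)$ by
\begin{equation*}
S(r\xi,t):=\big((r\wedge t)\xi,\ r\vee t\big),\qquad r,t\geq0,\ |\xi|=1.
\end{equation*}
This map is $1$-Lipschitz. Indeed, for unit vectors $\xi,\xi'$,
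\begin{equation*}
|(r\xi,t)-(r'\xi',t')|^2=|(r,t)-(r',t')|^2+rr'|\xi-\xi'|^2,
\end{equation*}
and applying $S$ to both points puts each of the pairs $(r,t)$, $(r',t')$ in increasing order. The first term on the right does not increase, since this amounts to folding the plane along its diagonal. Neither does the second, since $r$ and $r'$ do not increase.

Thus the difference quotients of $(v,h)$ are pointwise bounded in norm by those of $(u,\psi)$. By the characterization of $W^{1,2}$ through difference quotients (cf. \cite[Section 7.11]{gt}), $(v,h)$ belongs to $W^{1,2}$, and
\begin{equation}\label{grad}
\int_{B_R}\big(|\nabla v|^2+|\nabla h|^2\big)\leq\int_{B_R}\big(|\nabla u|^2+|\nabla\psi|^2\big).
\end{equation}
Moreover $|v-u|=h-\psi\leq q-\psi$, so $v-u$ and $h-\psi$ have zero trace.

Finally, we claim that $W(v)+\Wr(h)\leq W(u)+\Wr(\psi)$. Where $|u|\leq\psi$, the two sides coincide. Elsewhere $|v|=\psi$ and $h=|u|$, so the claim reduces to $W_0(v)\leq W_0(u)$, which holds by $\mathbf{H_3}$. Integrating and using \eqref{grad}, we get \eqref{key}.
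\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
By the Poincar\'e inequality and Rellich's theorem, every minimizing sequence for $J$ in $A_R$ has a subsequence converging weakly in $W^{1,2}$, in $L^1$, and a.e. The limit lies in $\M$, by the weak lower semicontinuity of the Dirichlet integral, the lower semicontinuity of $\tWr$, and Fatou's lemma. Hence $\M$ is nonempty and compact in $L^1(B_R)$. Let $\oP$ and $\uP$ be elements of $\M$ with the largest and the smallest integral, respectively.

Let $\psi\in\M$. The function $k:=\psi^+\wedge q\in A_R$ satisfies
\[
J(k)+\frac12\int_{B_R}|\nabla(\psi-k)|^2\leq J(\psi),
\]
so $\psi=k$, that is, $0\leq\psi\leq q$. Next, for $\psi_1,\psi_2\in\M$, Lemma \ref{exch} with $m=1$ and $W=\Wr(|\cdot|)$ gives
\[
J(\psi_1\wedge\psi_2)+J(\psi_1\vee\psi_2)\leq 2\min_{A_R}J,
\]
so $\psi_1\wedge\psi_2$ and $\psi_1\vee\psi_2$ lie in $\M$. In particular $\int(\psi\vee\oP)\leq\int\oP$ and $\int(\psi\wedge\uP)\geq\int\uP$. This forces \eqref{extr}, which in turn determines $\oP$ and $\uP$ uniquely.

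Let $\Psi$ be either of them. Since $\M$ is invariant under orthogonal changes of variable, uniqueness shows that $\Psi(x)=p(|x|)$ is radial. By Lemma \ref{cont}, $\Psi$ is continuous in $B_R$. As $p\in W^{1,2}(R/2,R)$, it extends continuously to $\overline{B_R}$, with $p(R)=q$. Lastly, given $s\in(0,R]$, replacing $\Psi$ by $\Psi\wedge p(s)$ in $B_s$ lowers $J$ by at least $\frac12\int_{B_s}|\nabla(\Psi-p(s))^+|^2$. Therefore $(\Psi-p(s))^+\in W^{1,2}_0(B_s)$ vanishes in $B_s$, and $p$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Take $x_0=0$, and apply Lemma \ref{exch} with $\psi=\oP$. Since $|v|\leq q$, we have $E(u)\leq E(v)$ by \eqref{enemin}. Then \eqref{key} gives $J(h)\leq J(\oP)$, so $h\in\M$. By \eqref{extr},
\[
|u|\leq h\leq\oP\quad\text{a.e. in }B_R.
\]
As $u$ and $\oP$ are continuous, $|u|\leq\oP$ everywhere on $\overline{B_R}$.
\end{proof}

We now turn to the boundary version and to dead cores.

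\begin{proof}[Proof of Theorem \ref{th1bis}]
Take $x_0=0$, and extend $u$ by zero outside $\Omega$. Since its trace vanishes on $B_R\cap\partial\Omega$, we have $u\in W^{1,2}(B_R;\R^m)$. Let $v$ be given by Lemma \ref{exch} with $\psi=\oP$, and let $\zeta\in W^{1,2}(\R^n;\R^m)$ be the extension of $v-u$ by zero outside $B_R$. As $v=0$ wherever $u=0$, the map $\zeta$ vanishes a.e. outside the Lipschitz set $\Omega$. Hence $\zeta\in W^{1,2}_0(\Omega;\R^m)$, and
\[
E(v)-E(u)=E_\Omega(u+\zeta)-E_\Omega(u)\geq0.
\]
As before, \eqref{key} and \eqref{extr} yield $|u|\leq\oP$ a.e., hence everywhere in $B_R\cap\Omega$. The other points of $\overline{B_R\cap\Omega}$ lie on $\partial B_R$, where $\oP=q$, or on $B_R\cap\partial\Omega$, where $u=0$.
\end{proof}

The next lemma adapts the classical completion of the square for transition layers, as used for the Modica--Mortola functional and in the method of calibrations.

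\begin{lemma}\label{core}
Assume $\mathbf{H_1}$--$\mathbf{H_4}$, and set $L:=I_q/\sqrt2$. If $R\geq(3n+2)L$, then $\oP=0$ in $B_{R-2L}$.
\end{lemma}

\begin{proof}
Write $\psi:=\oP$, $F:=\Wr$, $f:=\sqrt{2F}$ and $a:=R-2L\geq3nL$. Note that $F(0)=0$ and $\int_0^q1/f=L$. Since $f$ is nondecreasing,
\begin{equation}\label{G}
G(s):=\int_0^sf\leq f(s)^2\int_0^s\frac1f\leq2LF(s),\qquad s\in[0,q].
\end{equation}
Let $\beta:[0,L]\to[0,q]$ be the inverse of $s\mapsto\int_0^s1/f$, extended by $q$ on $[L,\infty)$. The functions $G$ and $\beta$ are Lipschitz. Outside countable sets, we have $G'=f$ on $(0,q)$ and $\beta'=f(\beta)$ on $(0,L)$. Define
\[
Y(x):=\frac{a^{n-1}x}{\sqrt2\,(|x|\vee a)^n},\qquad
\theta(x):=\frac1{\sqrt2}\int_0^{(|x|-a)^+}\Big(1+\frac ta\Big)^{1-n}\dd t.
\]
The field $Y$ is Lipschitz, and $|Y|^2\leq\frac12$. In $B_a$ we have $\theta=0$ and $\dv Y=\frac{n}{\sqrt2\,a}$, while outside $\overline{B_a}$ we have $\nabla\theta=Y$ and $\dv Y=0$. Since $(1+t/a)^{1-n}\geq e^{-t/(3L)}$,
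\[
\theta\geq\frac{3}{\sqrt2}\big(1-e^{-2/3}\big)L>L\quad\text{on }\partial B_R.
\]
Thus $k:=\psi\wedge\beta(\theta)$ belongs to $A_R$ and vanishes in $B_a$. On $\{k<\psi\}$ we have $\theta<L$, and so $\nabla k=f(k)Y$ a.e. there (in $B_a$, both sides are zero).

For $g=\psi$ and for $g=k$, the chain rule gives, a.e. in $B_R$,
\[
\frac12|\nabla g|^2+F(g)=\frac12|\nabla g-f(g)Y|^2+(1-|Y|^2)F(g)+Y\cdot\nabla[G(g)].
\]
The first term on the right is a.e. the same for $k$ and $\psi$ on $\{k=\psi\}$, and vanishes for $k$ elsewhere. We subtract the two identities and integrate by parts, noting that $G(\psi)-G(k)$ has zero trace. Using $F(\psi)\geq F(k)$ and \eqref{G}, we obtain
\begin{align*}
0&\geq J(\psi)-J(k)\\
&\geq\int_{B_R}\Big[(1-|Y|^2)\big(F(\psi)-F(k)\big)-\big(G(\psi)-G(k)\big)\dv Y\Big]\\
&\geq\int_{B_a}\Big[\frac12F(\psi)-\frac{n}{\sqrt2\,a}G(\psi)\Big]
\geq\Big(\frac12-\frac{\sqrt2}{3}\Big)\int_{B_a}F(\psi).
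\end{align*}
The last constant is positive, so $\psi=0$ in $B_a$ by $\mathbf{H_4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $R:=(3n+2)L=\big(\frac{3}{\sqrt2}\,n+\sqrt2\big)I_q$. Then $\overline{B_R(x)}\subset\Omega$, so Theorem \ref{th1} and Lemma \ref{core} give $|u(x)|\leq\oP(0)=0$.
\end{proof}

\section{Continuity for minimizers}\label{sec4}

The estimate \eqref{harm} below is the usual starting point of the regularity theory (cf. \cite{acf} and \cite[Lemma 2.1]{agz}). Since we only need continuity, it is enough to compare averages over dyadic balls, in the manner of Campanato.

\begin{lemma}\label{cont}
If $W:K\to[0,\infty)$ satisfies $\mathbf{H_2}$, then every local minimizer $u$ in $\Omega$ agrees a.e. with a continuous map.
\end{lemma}

\begin{proof}
Let $B:=B_r(x)$ satisfy $\overline B\subset\Omega$, and let $u_r(x)$ be the average of $u$ over $B$. Let $w\in u+W^{1,2}_0(B;\R^m)$ be harmonic. The weak maximum principle, applied to $w\cdot\xi$ for each unit vector $\xi$, gives $|w|\leq q$. Hence, by \eqref{enemin},
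\begin{equation}\label{harm}
\int_B|\nabla(u-w)|^2=\int_B|\nabla u|^2-\int_B|\nabla w|^2\leq2|B|\sup_KW.
\end{equation}
By the Cauchy--Schwarz and Poincar\'e inequalities, $\int_B|u-w|\leq Cr|B|$, where $C$ depends only on $n$ and $\sup_KW$. Since $w$ has the same average over $B_r(x)$ and $B_{r/2}(x)$, it follows that
\[
|u_r(x)-u_{r/2}(x)|\leq(1+2^n)Cr.
\]
Therefore the continuous maps $u_{2^{-j}}$ converge locally uniformly in $\Omega$ as $j\to\infty$. By Lebesgue's differentiation theorem, their limit equals $u$ a.e.
\end{proof}

\end{document}
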